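\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W_p}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Existence for the motion of films]{A short existence proof for the
motion of three-dimensional elastic films by regularized surface diffusion}
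\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the local existence theorem of Fonseca, Fusco,
Leoni, and Morini for anisotropic surface diffusion of three-dimensional
strained films with curvature regularization. The hypotheses, the minimizing
movement scheme, and the notion of solution are theirs. The limit is taken by
monotonicity in the energy space, with no regularity theory for the discrete
profiles. The regularity of the limit is then read off a linear equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we revisit the existence theory for a strained elastic film that
lies on a rigid substrate and changes shape by surface diffusion. Our aim is a
simple proof of the main result of Fonseca, Fusco, Leoni, and Morini
\cite[Theorem~3.16]{FFLM}.

The film fills the region $\Om_h$ under the graph $\Gamma_h$ of a periodic
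function $h$ of two variables. If $u$ is its displacement, its free energy is
\begin{equation}\label{F}
F(h,u):=\int_{\Om_h}W(E(u))\,dxdy
+\int_{\Gamma_h}\Bigl(\psi(\nu)+\frac\e p|H|^p\Bigr)\,d\cH^2\,.
\end{equation}
Here $W$ is a positive definite quadratic form of the strain $E(u):=\sym Du$,
$\nu$ is the upward unit normal, $H$ is the sum of the principal curvatures,
$\e>0$, and $p>2$. The surface tension $\psi$ need not be convex, and the
curvature term makes up for the resulting loss of parabolicity (see
\cite{DGP,GJ}). Let $|B|^2$ be the sum of the squared principal curvatures and
let $w:=|H|^{p-2}H$. The normal velocity $V$ of the profile obeys
\begin{equation}\label{geq}
V=\Delta_\Gamma\mu\,,\qquad
\mu:=\Div_\Gamma(D\psi(\nu))+W(E(u))
-\e\Bigl(\Delta_\Gamma w+|B|^2w-\frac1p|H|^pH\Bigr)\,,
\end{equation}
with $u$ in elastic equilibrium at every time.

Equation \eqref{geq} is an $H^{-1}$-gradient flow of $F$ in the sense of Cahn
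and Taylor \cite{CT}. Its planar version was solved by minimizing movements in
\cite{FFLM2} (see \cite{Pi} for evaporation-condensation). The theorem of
\cite{FFLM} says that in three dimensions, for every positive initial profile
of class $W^{2,p}$, the limits of the minimizing movement scheme solve
\eqref{geq} for a short time and have essentially nonincreasing energy. The
flow with $\e=0$ was treated later in \cite{FJM1,FJM2,Ku}. Those papers need an
elliptic surface tension and smoother data, and do not contain the theorem.

The difficulty is that the energy controls $H$ only in $L^p$, whereas the first
variation contains terms of degree $p$ in the second derivatives. In
\cite{FFLM} it is overcome by proving regularity of the discrete profiles. A
Weyl-type lemma based on Green's functions is iterated to reach $C^{2,\sigma}$.
The Euler--Lagrange equation is put in intrinsic form through an approximation
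that uses the inverse function theorem, and is differentiated to bound $w$ in
$L^2(H^2)$. A long truncation and interpolation argument then shows that
$|H|^p$ and $w$ form Cauchy sequences (see Proposition~3.7, Lemmas~3.9, 3.10,
3.13, 5.2, Theorem~3.11, and Corollary~3.15 there).

We replace this chain by two consequences of one formula. With
$J:=\sqrt{1+|Dh|^2}$, the first variation of
$\frac1p\int_{\Gamma_h}|H|^p\,d\cH^2$ in the direction $\vphi$ is
\[
\int Jw\,L_h\vphi\,dx\,,
\]
where $L_h$ is the linearized mean curvature operator plus a drift in $L^p$.
First, $L_h(h-k)$ is the difference of the curvatures of $h$ and $k$, up to an
error of order $\|h-k\|_{C^1}$. Testing the discrete equation with the discrete
profile minus its limit therefore gives strong convergence of the curvatures
(Proposition~\ref{prop:closure}). Second, the equation is \emph{linear} in
$Jw$, and the drift is subcritical because $p>2$. Hence the Lax--Milgram lemma
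gives $w\in H^1$ in one step, after which the product rule yields the intrinsic
equation (Proposition~\ref{prop:reg}). Both arguments tolerate right-hand sides
that are merely in $L^2$. For this reason the Schauder estimates for the
elasticity system used in \cite{FFLM} can also be dropped, in favor of an
elementary $H^2$ bound (Lemma~\ref{lm:elastic}).

The individual devices are not new. The scheme, its energy and compactness
estimates, and the final argument on the monotonicity of the energy follow
\cite{FFLM}. The convergence proof is an instance of the method of Minty and
Browder \cite{Mi,Br}. Its closest precedent known to us is the strong
convergence result of Blatt, Hopper, and Vorderobermeier
\cite[Section~3.3]{BHV} for the $p$-elastic flow of curves. For $p=2$, the
unknown $JH$ and the divergence form of the equation for graphs appear in
Deckelnick and Dziuk \cite{DD}, and Rivi\`ere \cite{Ri} reads the Willmore
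equation as a linear equation for the mean curvature. Kuwert, Lamm, and Li
\cite{KLL} use duality to prove regularity for related superquadratic energies.
The $H^2$ bound follows Nirenberg's method \cite{Ni55}. Our contribution is to
show that these tools suffice for the whole theorem. We use no result of
\cite{FFLM}, and we do not discuss the stability theorems of its Section~4.

The plan is the following. Section~\ref{sec:setting} fixes the notation and
constructs the discrete evolutions. Section~\ref{sec:existence} proves the two
propositions and then the existence result, Theorem~\ref{th:main}. The Appendix
states the classical theorems we quote and proves two lemmas on linear
equations.

\section{Setting of the problem}\label{sec:setting}

Fix $b,\e>0$ and $p>2$, and put $Q:=(0,b)^2$, $Q_T:=Q\times(0,T)$,
$p':=\frac p{p-1}$, and $\alpha:=1-\frac2p$. The subscript $\#$ marks spaces of
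$Q$-periodic functions on $\R^2$, $H^{-1}_\#$ is the dual of $H^1_\#$, and
$\|\cdot\|_q$ is the norm of $L^q(Q)$. Recall that
$W^{2,p}_\#\subset C^{1,\alpha}_\#$ and that $H^1_\#\subset L^q(Q)$ for all
$q<\infty$. The function $\psi:\R^3\to[0,\infty)$ is positively one-homogeneous
and $C^2$ on $\R^3\setminus\{0\}$, and $W(\xi)=\frac12\C\xi:\xi$ is positive
definite on symmetric $3\times3$ matrices.

For $h\in W^{2,p}_\#$ we regard functions on $\Gamma=\Gamma_h$ as functions of
$x\in Q$, and we set
\[
J:=\sqrt{1+|Dh|^2}\,,\qquad a:=\frac{Dh}J\,,\qquad
A:=\frac{I-a\otimes a}J\,,\qquad M:=J^2A\,.
\]
A subscript will indicate the profile when necessary. Since $\nu=(-a,1/J)$, the
shape operator has matrix $-Da$ in the coordinates $x$. Thus
\begin{equation}\label{geom}
Da=AD^2h\,,\quad DJ=D^2h\,a\,,\quad H=-\Div a=-A:D^2h\,,\quad
|B|^2=\tr\bigl((Da)^2\bigr)\,.
\end{equation}
Moreover $\int_\Gamma|D_\Gamma f|^2\,d\cH^2=\int_QMDf\cdot Df\,dx$ and
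$\Delta_\Gamma f=J^{-1}\Div(MDf)$, that is,
\begin{equation}\label{LB}
\langle\Delta_\Gamma f,\vphi\rangle=-\int_QMDf\cdot D(\vphi/J)\,dx
\qquad\text{for }f,\vphi\in H^1_\#\,.
\end{equation}
This defines an element of $H^{-1}_\#$, because multiplication by
$J^{\pm1}\in W^{1,p}_\#$ is bounded on $H^1_\#$, by \eqref{mult}. With
$\Psi(\xi):=\psi(-\xi,1)$ we have
$\int_\Gamma\psi(\nu)\,d\cH^2=\int_Q\Psi(Dh)\,dx$ and, as
$D^2\psi(\nu)\nu=0$,
\[
H^\psi:=\Div_\Gamma(D\psi(\nu))=-\Div(D\Psi(Dh))=-D^2\Psi(Dh):D^2h\,.
\]

Let $\cW(h):=\frac1p\int_Q|H|^pJ\,dx$. The derivatives of $H$ and $J$ in a
direction $\vphi\in W^{2,p}_\#$ are $-\Div(AD\vphi)$ and $a\cdot D\vphi$, in
$L^p$ and in $L^\infty$ respectively. Hence, with $w:=|H|^{p-2}H$,
\begin{equation}\label{var}
\cW'(h)[\vphi]=\int_QJw\,L_h\vphi\,dx\,,\qquad
L_h\vphi:=-\Div(AD\vphi)+\frac H{pJ}\,a\cdot D\vphi\,.
\end{equation}
For $f\in L^2(Q)$ we write $\cW'(h)=f$ if $\cW'(h)[\vphi]=\int_Qf\vphi\,dx$ for
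all $\vphi\in W^{2,p}_\#$. We will also use the nondivergence form
\begin{equation}\label{nondiv}
L_h\vphi=-A:D^2\vphi+\beta\cdot D\vphi\,,\qquad
\beta:=\frac H{pJ}\,a-\Div A\,.
\end{equation}

\begin{remark}\label{rm:weak}
Each of $H$, $H^\psi$, $\beta$ is linear in $D^2h$, with coefficients that are
continuous functions of $Dh$. So these quantities converge weakly in $L^p$, on
$Q$ or on $Q_T$, whenever the gradients of the profiles converge in $L^\infty$
and the Hessians stay bounded in $L^p$.
\end{remark}

The Dirichlet datum is a field $\bar u:\R^2\times(0,\infty)\to\R^3$, of class
$H^1$ on bounded sets, whose gradient is $Q$-periodic in $x$. For $h\ge0$ let
$\Om_h:=\{(x,y):x\in Q,\ 0<y<h(x)\}$. An $L^2_{\rm loc}$ field $u$ on the
periodic extension of $\Om_h$ is \emph{admissible for $h$} if $u-\bar u$ is
$Q$-periodic in $x$, $E(u)\in L^2(\Om_h)$, and $u=\bar u$ on
$\{h>0\}\times\{0\}$. The trace exists by Theorem~\ref{th:classical}(c). We set
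\begin{align*}
\cE(h)&:=\inf\Bigl\{\int_{\Om_h}W(E(u))\,dxdy:\ u\text{ admissible for }h\Bigr\}\,,\\
\cF(h)&:=\cE(h)+\int_Q\Psi(Dh)\,dx+\e\cW(h)\,.
\end{align*}
We check below that the infimum is attained at a unique field $u_h$, the
\emph{elastic equilibrium}. Thus $\cF(h)=F(h,u_h)$. For $h>0$ we denote by
$W_h$ the trace of $W(E(u_h))$ on $\Gamma_h$ (see Lemma~\ref{lm:elastic}).

\subsection{The incremental minimum problem}

Fix $h_0\in W^{2,p}_\#$ with $h_0>0$, a number $\Lambda_0>\|Dh_0\|_\infty$, and
time steps $\tau_n\searrow0$. Let
\[
\cA:=\Bigl\{k\in W^{2,p}_\#:\ k\ge0\,,\ \|Dk\|_\infty\le\Lambda_0\,,\
\int_Qk\,dx=\int_Qh_0\,dx\Bigr\}\,.
\]
Starting from $h_{0,n}:=h_0$, let $h_{i,n}$ be any solution of
\begin{equation}\label{min}
\min_{k\in\cA}\Bigl\{\cF(k)
+\frac1{2\tau_n}\int_QM_{h_{i-1,n}}Dv_k\cdot Dv_k\,dx\Bigr\}\,,
\end{equation}
where $v_k\in H^1_\#$ has zero mean and
\begin{equation}\label{vk}
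\Div(M_{h_{i-1,n}}Dv_k)=k-h_{i-1,n}\,.
\end{equation}
This is the scheme of \cite{FFLM}, written in the coordinates $x$ and with the
minimization in $u$ carried out first.

\begin{theorem}\label{th:incremental}
Every nonnegative $h\in W^{2,p}_\#$ has a unique elastic equilibrium. On $\cA$
the functional $\cF$ is sequentially lower semicontinuous for weak $W^{2,p}$
convergence, and its sublevel sets are bounded in $W^{2,p}_\#$. Consequently
\eqref{min} has a solution.
\end{theorem}

\begin{proof}
Let $0\le k_j\to k$ uniformly, and let $u_j$ be admissible for $k_j$ with
bounded elastic energy. Consider a cylinder $\omega\times(0,\ell)$, with
$\omega$ a disc and $0<\ell<\inf_\omega k$. It lies under the graph of $k_j$
for large $j$, and Korn's inequality bounds $u_j$ in $H^1$ there. A diagonal
subsequence converges weakly in $H^1$ of all such cylinders, and these cover
the region under the graph of $k$. By convexity the limit is admissible for
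$k$, with energy at most the lower limit of the energies along the subsequence.
So $\cE$ is lower semicontinuous. Taking $k_j=k$ shows that $u_k$ exists, and
it is unique by strict convexity and Korn's inequality. The other two terms of
$\cF$ are lower semicontinuous by the compact embedding
$W^{2,p}_\#\subset C^1_\#$ and Remark~\ref{rm:weak}.

On a sublevel set in $\cA$, the norms $\|k\|_{C^1}$ and $\|H_k\|_p$ are bounded
and $A_k$ is uniformly elliptic. By \eqref{geom},
$\Div(A_kD\pa_jk)=-\pa_jH_k$ for $j=1,2$. Hence
Theorem~\ref{th:classical}(a) bounds $Dk$, and so $A_k$, in a H\"older space.
Since $A_k:D^2k=-H_k$, Theorem~\ref{th:classical}(b) now bounds $k$ in
$W^{2,p}_\#$. Finally, $\cA$ is weakly closed and the second term in
\eqref{min} is continuous on $L^2(Q)$, so the direct method applies.
\end{proof}

Let $h_n(t)$, $t\ge0$, be the piecewise affine interpolation with
$h_n(i\tau_n)=h_{i,n}$. Set $h_n^\pm(0):=h_0$ and, for
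$(i-1)\tau_n<t\le i\tau_n$,
\[
h_n^+(t):=h_{i,n}\,,\qquad h_n^-(t):=h_{i-1,n}\,,\qquad
v_n(t):=v_{h_{i,n}}/\tau_n\,.
\]
Then \eqref{vk} becomes
\begin{equation}\label{velocity}
\pa_th_n=\Div(M_{h_n^-}Dv_n)\,.
\end{equation}

\section{Existence of the evolution}\label{sec:existence}

This section shows that the limits of $\{h_n\}$ solve \eqref{geq} in the
following sense, taken from \cite[Definition~3.1]{FFLM}.

\begin{definition}\label{def:sol}
A function $h\in L^\infty(0,T_0;W^{2,p}_\#)\cap H^1(0,T_0;H^{-1}_\#)$ is a
\emph{solution of \eqref{geq} in $[0,T_0]$} if the chemical potential
\begin{equation}\label{mu}
\mu=H^\psi+W_h-\e\Bigl(\Delta_\Gamma w+|B|^2w-\frac1p|H|^pH\Bigr)
\end{equation}
belongs to $L^2(0,T_0;H^1_\#)$, and $J^{-1}\pa_th=\Delta_\Gamma\mu$ in
$H^{-1}_\#$ for a.e.\ $t\in(0,T_0)$.
\end{definition}

\begin{theorem}\label{th:compact}
The function $t\mapsto\cF(h_n^+(t))$ is nonincreasing. With constants
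independent of $n$,
\begin{gather}
\sup_{t\ge0}\|h_n(t)\|_{W^{2,p}}
+\int_0^\infty\bigl(\|v_n\|_{H^1}^2+\|\pa_th_n\|_{H^{-1}}^2\bigr)\,dt\le C\,,
\label{bounds}\\
\|h_n(t)-h_n(s)\|_{C^{1,\gamma}}\le C_\gamma|t-s|^{(\alpha-\gamma)/8}
\qquad\text{for }0\le\gamma<\alpha\,.\label{holder}
\end{gather}
In particular there are $T_0,c_0>0$ such that for all $n$
\begin{equation}\label{inactive}
h_n(t)\ge c_0\quad\text{and}\quad\|Dh_n(t)\|_\infty<\Lambda_0
\qquad\text{for }t\in[0,T_0]\,.
\end{equation}
Moreover, every subsequence has a further subsequence along which, for some $h$
and all $T>0$,
\begin{equation}\label{conv}
h_n,\,h_n^\pm\to h\ \text{ in $C^1_\#$, uniformly on }[0,T]\,,\qquad
h_n\wto h\ \text{ in }H^1(0,T;H^{-1}_\#)\,.
\end{equation}
The limit satisfies $h(0)=h_0$ and $\sup_t\|h(t)\|_{W^{2,p}}\le C$.
\end{theorem}

\begin{proof}
Compare $h_{i,n}$ with $h_{i-1,n}$ in \eqref{min}. This gives the monotonicity
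and, after summation over $i$,
\[
\frac12\int_0^\infty\!\!\int_QM_{h_n^-}Dv_n\cdot Dv_n\,dxdt\le\cF(h_0)\,.
\]
The eigenvalues of $M$ are $J$ and $1/J$, so \eqref{bounds} follows from
Theorem~\ref{th:incremental}, Poincar\'e's inequality, and \eqref{velocity}.
Hence $\|h_n(t)-h_n(s)\|_{H^{-1}}\le C|t-s|^{1/2}$. For $|t-s|\le1$ we get
\eqref{holder} from \eqref{moll} with $\delta=|t-s|^{1/8}$, and for $|t-s|>1$
it follows from \eqref{bounds}. Taking $s=0$ gives \eqref{inactive}. The
remaining assertions follow from the Ascoli--Arzel\`a theorem and weak
compactness.
\end{proof}

\begin{remark}
By \eqref{bounds} and \eqref{holder}, a subsequence that converges in $L^2(Q)$
at every time satisfies \eqref{conv}. It also converges in
$C^{0,\theta}([0,T];C^{1,\gamma}_\#)$ for $\theta<(\alpha-\gamma)/8$. Thus the
limits in \eqref{conv} are exactly those considered in
\cite[Theorems~3.4 and~3.5]{FFLM}. The time $T_0$ used there satisfies
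\eqref{inactive}.
\end{remark}

We turn to the two propositions on the curvature term. The first says that the
equation $\cW'(k)=f$ is stable under weak convergence.

\begin{proposition}\label{prop:closure}
Let $\{k_n\}$ be bounded in $L^\infty(0,T;W^{2,p}_\#)$, with $k_n\to k$ in
$C^1_\#$ uniformly on $(0,T)$, and let $f_n\wto f$ in $L^2(Q_T)$. If
$\cW'(k_n(t))=f_n(t)$ for a.e.\ $t$, then $H_{k_n}\to H_k$ strongly in
$L^p(Q_T)$, and $\cW'(k(t))=f(t)$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
Quantities with index $n$ refer to $k_n$, and those without index to $k$. By
\eqref{geom} and \eqref{nondiv},
\[
H_n-H-L_n(k_n-k)=(A-A_n):D^2k-\beta_n\cdot D(k_n-k)\to0
\qquad\text{in }L^p(Q_T)\,.
\]
Since $J_nw_n$ is bounded in $L^{p'}(Q_T)$, testing the equation with $k_n-k$
gives
\[
\int_{Q_T}J_nw_n(H_n-H)\,dxdt=\int_{Q_T}f_n(k_n-k)\,dxdt+o(1)\to0\,.
\]
Also $\int_{Q_T}J_nw(H_n-H)\,dxdt\to0$, because $J_nw\to Jw$ in $L^{p'}$ and
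$H_n\wto H$ in $L^p$ by Remark~\ref{rm:weak}. We subtract, and use $J_n\ge1$
together with the elementary inequality
$(|r|^{p-2}r-|s|^{p-2}s)(r-s)\ge2^{2-p}|r-s|^p$. The result is
\[
2^{2-p}\int_{Q_T}|H_n-H|^p\,dxdt\le\int_{Q_T}J_n(w_n-w)(H_n-H)\,dxdt\to0\,.
\]
Consequently $J_nw_n\to Jw$ strongly in $L^{p'}(Q_T)$. For
$\vphi\in W^{2,p}_\#$ we have $L_n\vphi\wto L\vphi$ in $L^p(Q_T)$, by
\eqref{nondiv} and Remark~\ref{rm:weak}. Therefore
\[
\int_{Q_T}\eta(t)\,(Jw\,L\vphi-f\vphi)\,dxdt=0
\qquad\text{for all }\eta\in L^\infty(0,T)\,.
\]
To conclude, let $\vphi$ range over a countable dense subset of $W^{2,p}_\#$.
\end{proof}

The second proposition turns the weak equation into the geometric one. It will
be applied only to the limit profile.

\begin{proposition}\label{prop:reg}
Let $\|h\|_{W^{2,p}}\le R$ and $\cW'(h)=f\in L^2(Q)$. Then $w\in H^2_\#$,
\begin{equation}\label{strong}
-\Delta_\Gamma w-|B|^2w+\frac1p|H|^pH=f\qquad\text{a.e.\ in }Q\,,
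\end{equation}
and $\|w\|_{H^2}\le C(1+\|f\|_2)$, where $C=C(p,b,R)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that $w\in H^1_\#$. Let $\lambda$ be given by
Lemma~\ref{lm:linear} for $L=L_h$, and set $z:=Jw$. Then
$f+\lambda z\in L^{p'}(Q)\subset H^{-1}_\#$. By the Lax--Milgram lemma there is
$\tilde z\in H^1_\#$ with
\[
\langle(L_h+\lambda)\vphi,\tilde z\rangle=\int_Q(f+\lambda z)\vphi\,dx
\qquad\text{for all }\vphi\in H^1_\#\,.
\]
Comparing with \eqref{var}, we find
$\int_Q(z-\tilde z)(L_h+\lambda)\vphi\,dx=0$ for all $\vphi\in W^{2,p}_\#$. As
$L_h+\lambda$ maps $W^{2,p}_\#$ onto $L^p(Q)$, it follows that $z=\tilde z$.
Hence $w=z/J\in H^1_\#$.

In particular $w$ and $H$ lie in $L^q(Q)$ for all $q<\infty$. Since
$h-A:D^2h=h+H$, the existence and uniqueness in
Theorem~\ref{th:classical}(b) give $h\in W^{2,q}_\#$ for all $q<\infty$.

\smallskip\noindent{\bf Step 2.} We derive \eqref{strong}. Every smooth vector
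field $X$ satisfies
\[
\Div\bigl((DX)X-X\Div X\bigr)=\tr\bigl((DX)^2\bigr)-(\Div X)^2\,.
\]
By density this holds in distributions for $X=a\in W^{1,4}_\#$. In view of
\eqref{geom}, it then reads
\begin{equation}\label{null}
\Div(ADJ+Ha)=|B|^2-H^2\,.
\end{equation}
The vector field and the right-hand side are in $L^2$, so \eqref{null} may be
tested with functions in $H^1_\#$. Let $\vphi\in C^\infty_\#$. Since
$|H|^p=|w|^{p'}$, the chain rule gives $|H|^p\in W^{1,1}_\#$ and
$D|H|^p=p'HDw$. By the product rule,
\begin{align*}
AD(Jw)\cdot D\vphi&=MDw\cdot D(\vphi/J)+ADJ\cdot D(w\vphi)\,,\\
\tfrac1p|H|^pa\cdot D\vphi&=Ha\cdot D(w\vphi)-\tfrac1{p'}\,a\cdot D(|H|^p\vphi)\,.
\end{align*}
Add these identities and integrate over $Q$. By \eqref{var} the left-hand side
becomes $\int_Qf\vphi\,dx$. On the right we use \eqref{null}, tested with
$w\vphi$, and $\Div a=-H$. We obtain
\[
\int_Qf\vphi\,dx=\int_QMDw\cdot D(\vphi/J)\,dx
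+\int_Q\Bigl((H^2-|B|^2)w-\frac1{p'}|H|^pH\Bigr)\vphi\,dx\,.
\]
By \eqref{LB} and $H^2w=|H|^pH$, this is \eqref{strong} as an identity in
$H^{-1}_\#$.

\smallskip\noindent{\bf Step 3.} We prove the $H^2$ bound. By the previous
steps $\Div(MDw)=J\Delta_\Gamma w\in L^2(Q)$. So Lemma~\ref{lm:linear} gives
$w\in H^2_\#$, and \eqref{strong} holds a.e. We combine \eqref{H2}, the bound
$|H|+|B|\le C|D^2h|$, and Theorem~\ref{th:classical}(b) with $q=2p+2$:
\[
\|w\|_{H^2}\le C\bigl(1+\|f\|_2+\|D^2h\|_{2p+2}^{p+1}\bigr)
\le C\bigl(1+\|f\|_2+\|H\|_{2p+2}^{p+1}\bigr)\,.
\]
Since $\|w\|_{p'}=\|H\|_p^{p-1}\le C$, inequality \eqref{GN} yields
\[
\|H\|_{2p+2}^{p+1}\le\|H\|_p^{\frac p2}\|H\|_\infty^{\frac{p+2}2}
\le C\|w\|_\infty^{\frac{p+2}{2(p-1)}}\le C\|w\|_{H^2}^{\frac{p+2}{3p-2}}\,.
\]
The last exponent is less than $1$ because $p>2$, and Young's inequality
completes the proof.
\end{proof}

We can now prove the main result.

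\begin{theorem}\label{th:main}
Let $h_0\in W^{2,p}_\#$ be positive, and let $h$ be the limit of any
subsequence as in \eqref{conv}. Let $T_0>0$ be any time such that
\eqref{inactive} holds along this subsequence for some $c_0>0$. Then $h$ solves
\eqref{geq} in $[0,T_0]$ in the sense of Definition~\ref{def:sol}, with
$h(0)=h_0$ and $|H|^{p-2}H\in L^2(0,T_0;H^2_\#)$. Furthermore, there are a
nonincreasing function $g$ and a null set $Z_0\subset[0,T_0]$ such that
\begin{equation}\label{energy}
F(h(t),u_{h(t)})=g(t)\ \text{ on }[0,T_0]\setminus Z_0\,,\qquad
F(h(t),u_{h(t)})\le g(t+)\ \text{ on }Z_0\,.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:compact}, $h$ lies in the required spaces and $h(0)=h_0$.
Passing to a further subsequence, we may assume that $v_n\wto v$ in
$L^2(0,T_0;H^1_\#)$. Write $\overline W_k$ for the mean of $W_k$ over $Q$, and
define $\mu:=v+\overline W_h$. By Lemma~\ref{lm:elastic},
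$\mu\in L^2(0,T_0;H^1_\#)$. Since $M_{h_n^-}\to M_h$ uniformly,
\eqref{velocity} gives $\pa_th=\Div(M_hD\mu)$, that is,
$J^{-1}\pa_th=\Delta_\Gamma\mu$ for a.e.\ $t$. It remains to prove \eqref{mu},
the bound on $w$, and \eqref{energy}.

\smallskip\noindent{\bf Step 1.} We write the discrete Euler--Lagrange
equation. Fix $T<T_0$, let $\tau_n<T_0-T$ and $t\in(0,T)$, and put
$k:=h_n^+(t)$. If $\vphi\in W^{2,p}_\#$ has zero mean, then
$k+\sigma\vphi\in\cA$ for small $|\sigma|$, by \eqref{inactive}. By \eqref{vk},
the derivative of the second term of \eqref{min} in the direction $\vphi$ is
$-\int_Qv_n\vphi\,dx$. Minimality and Lemma~\ref{lm:elastic}(iii) give
\[
0\le\sigma\Bigl(\e\cW'(k)[\vphi]+\int_Q(W_k+H_k^\psi-v_n)\vphi\,dx\Bigr)
+o(\sigma)
\]
for both signs of $\sigma$, so the bracket vanishes. Therefore
\begin{equation}\label{EL}
\e\cW'(h_n^+)=v_n+\overline W_{h_n^+}-W_{h_n^+}-H^\psi_{h_n^+}
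\qquad\text{on }(0,T)\,.
\end{equation}
Indeed, we have checked this on test functions of zero mean, and both sides
vanish on constants.

\smallskip\noindent{\bf Step 2.} We pass to the limit. By
Lemma~\ref{lm:elastic}(i)--(ii), $W_{h_n^+}$ is bounded in $L^2(Q_T)$ and
converges to $W_h$ in $L^1(Q_T)$. Together with Remark~\ref{rm:weak}, this
shows that the right-hand side of \eqref{EL} converges weakly in $L^2(Q_T)$ to
$\mu-W_h-H_h^\psi$. Proposition~\ref{prop:closure} yields $H_{h_n^+}\to H_h$ in
$L^p(Q_T)$ and, as $T<T_0$ is arbitrary,
\[
\e\cW'(h)=\mu-W_h-H_h^\psi\qquad\text{for a.e.\ }t\in(0,T_0)\,.
\]
The right-hand side is in $L^2(Q_{T_0})$. So Proposition~\ref{prop:reg} gives
\eqref{mu} and $w\in L^2(0,T_0;H^2_\#)$.

\smallskip\noindent{\bf Step 3.} We prove \eqref{energy}. Along a further
subsequence, $H_{h_n^+(t)}\to H_{h(t)}$ in $L^p(Q)$ for all $t$ in a set
$\Sigma\subset[0,T_0)$ of full measure that contains $0$. For $t\in\Sigma$,
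\eqref{conv} and Lemma~\ref{lm:elastic}(ii) give $\cF(h_n^+(t))\to\cF(h(t))$.
Hence $\cF(h(\cdot))$ is nonincreasing on $\Sigma$, where it agrees with the
nonincreasing function
\[
g(t):=\inf\{\cF(h(s)):\ s\in\Sigma,\ s\le t\}\,,\qquad t\ge0\,.
\]
Let $Z_0:=[0,T_0]\setminus\Sigma$ and $t\in Z_0$. Choose $s_j\in\Sigma$ with
$s_j\searrow t$ if $t<T_0$, and with $s_j\nearrow t$ if $t=T_0$. In both cases
$g(s_j)\to g(t+)$ and $h(s_j)\wto h(t)$ in $W^{2,p}_\#$. By lower
semicontinuity, $\cF(h(t))\le g(t+)$.
\end{proof}

\section{Appendix}

\subsection{Regularity results}

We quote the following classical facts. In (a) and (b), $A$ is any measurable
periodic field of symmetric $2\times2$ matrices with
$\Lambda^{-1}I\le A\le\Lambda I$.

\begin{theorem}\label{th:classical}
\leavevmode
\begin{itemize}
\item[(a)] {\rm(De Giorgi--Nash)} If $f\in H^1_\#$ and $\Div(ADf)=\Div X$ with
$X\in L^p_\#$, then $\|f\|_{C^{0,\gamma}}\le C(\|f\|_2+\|X\|_p)$, where
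$\gamma,C>0$ depend only on $p$, $b$, $\Lambda$.
\item[(b)] {\rm(Calder\'on--Zygmund)} If $A$ is continuous and
$2\le q<\infty$, then $f\mapsto f-A:D^2f$ is an isomorphism of $W^{2,q}_\#$
onto $L^q(Q)$, and
\[
\|f\|_{W^{2,q}}\le C(\|A:D^2f\|_q+\|f\|_q)\,,
\]
where $C$ depends only on $q$, $b$, $\Lambda$, and the modulus of continuity
of~$A$.
\item[(c)] {\rm(Korn)} Let $\Om\subset\R^3$ be a bounded Lipschitz domain. If
$u\in L^2_{\rm loc}(\Om;\R^3)$ and $E(u)\in L^2(\Om)$, then $u\in H^1(\Om)$.
For fields vanishing on a fixed nonempty open part of $\pa\Om$, one has
$\|u\|_{H^1(\Om)}\le C\|E(u)\|_{L^2(\Om)}$.
\item[(d)] An $H^1$ weak solution of $\Div\C E(u)=0$ is smooth in the interior
and up to any smooth open part of the boundary on which $\C E(u)\nu=0$.
\end{itemize}
\end{theorem}

Part (a) is \cite[Theorem~8.24]{GT}. The estimate in (b) is
\cite[Theorem~9.11]{GT}, and invertibility follows from it by the maximum
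principle \cite[Theorem~9.6]{GT} and the method of continuity. For (c) see
\cite{ACGK} and \cite[Chapter~10]{McL}, and for (d) see \cite[Chapter~4]{McL}.

\begin{lemma}\label{lm:linear}
Let $A$ be as above and of class $W^{1,p}_\#$, let $c\in L^p(Q;\R^2)$, and set
$L\vphi:=-\Div(AD\vphi)+c\cdot D\vphi$. There is $\lambda>0$ such that
$L+\lambda:H^1_\#\to H^{-1}_\#$ is bounded and coercive, and maps $W^{2,q}_\#$
onto $L^q(Q)$ for $q=2$ and for $q=p$. If $\vphi\in H^1_\#$ and
$L\vphi\in L^2(Q)$, then $\vphi\in H^2_\#$ and
\begin{equation}\label{H2}
\|\vphi\|_{H^2}\le C(\|L\vphi\|_2+\|\vphi\|_2)\,,
\end{equation}
where $C$ depends only on $p$, $b$, $\Lambda$, and a bound for
$\|DA\|_p+\|c\|_p$.
\end{lemma}

\begin{proof}
Boundedness, and coercivity for large $\lambda$, follow from \eqref{mult} with
$\rho=|c|$. In particular $L+\lambda$ is injective. It differs from the
isomorphism of Theorem~\ref{th:classical}(b) by the operator
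$\vphi\mapsto(c-\Div A)\cdot D\vphi+(\lambda-1)\vphi$. This operator is compact
from $W^{2,q}_\#$ to $L^q(Q)$ for $q=2,p$, because the embeddings
$H^2_\#\subset W^{1,2p/(p-2)}_\#$ and $W^{2,p}_\#\subset C^1_\#$ are compact.
By the Fredholm alternative, $L+\lambda$ is onto. Surjectivity for $q=2$ and
injectivity on $H^1_\#$ give the regularity assertion. Finally,
Theorem~\ref{th:classical}(b) and \eqref{mult}, applied to $D\vphi$ with small
$\delta$, give $\|\vphi\|_{H^2}\le C(\|L\vphi\|_2+\|\vphi\|_{H^1})$. By
coercivity, $\|\vphi\|_{H^1}\le C\|(L+\lambda)\vphi\|_2$.
\end{proof}

The next lemma contains all that we need about the elastic equilibria of
positive profiles.

\begin{lemma}\label{lm:elastic}
Let $R,c_0>0$, and give
$K:=\{h\in W^{2,p}_\#:\|h\|_{W^{2,p}}\le R,\ h\ge c_0\}$ the $C^1$ distance,
for which it is compact. Then:
\begin{itemize}
\item[(i)] the trace $W_h$ is well defined for $h\in K$, and
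$\sup_{h\in K}\|W_h\|_2<\infty$;
\item[(ii)] the maps $h\mapsto\cE(h)\in\R$ and $h\mapsto W_h\in L^1(Q)$ are
continuous on $K$;
\item[(iii)] for $h\in K$ and $\vphi\in W^{2,p}_\#$, as $\sigma\to0$,
\[
\cE(h+\sigma\vphi)\le\cE(h)+\sigma\int_QW_h\vphi\,dx+o(\sigma)\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} We flatten the film. Let $S:=Q\times(0,1)$,
$\Phi_h(x,s):=(x,sh(x))$, and $U_h:=u_h\circ\Phi_h$. Let $\mathcal V$ be the
space of $x$-periodic $H^1$ fields on $S$ that vanish at $s=0$. For
$m\in\Z^2$ the increment $\bar u(x+bm,y)-\bar u(x,y)$ is constant, so
composition with $\Phi_h$ preserves the periodicity condition. Thus $U_h$
minimizes $\frac12\int_S\C_hDU:DU$ over $\bar u+\mathcal V$, where the
symmetric tensor $\C_h$ is defined by
\[
\tfrac12\C_h\xi:\xi:=h\,W\bigl(\sym(\xi\,(D\Phi_h)^{-1})\bigr)\,.
\]
Since $\C_h$ is a smooth function of $(s,h,Dh)$, for $h,k\in K$ we have
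\[
\|\C_h-\C_k\|_{L^\infty}\le C\|h-k\|_{C^1}\,,\qquad
|D\C_h|\le C\rho\,,\quad\text{where }\rho(x):=1+|D^2h(x)|\,.
\]
By Korn's inequality in $\Om_h$ the quadratic form is coercive on $\mathcal V$,
and the constant is uniform because $K$ is compact. Hence
$\|U_h\|_{H^1(S)}\le C$. Subtracting the equations for $U_h$ and $U_k$ and
testing with $U_h-U_k$ gives $\|U_h-U_k\|_{H^1(S)}\le C\|h-k\|_{C^1}$. In
particular $\cE$ is continuous on $K$.

\smallskip\noindent{\bf Step 2.} We claim that, with $S':=Q\times(\frac12,1)$,
\begin{equation}\label{UH2}
\sup_{h\in K}\|U_h\|_{H^2(S')}<\infty\,.
\end{equation}
Mollification maps $K$ into itself, so by Step~1 we may assume that $h$ is
smooth. Then $U:=U_h$ is smooth for $0<s\le1$, by
Theorem~\ref{th:classical}(d). Take a smooth cutoff $\zeta(s)$ that vanishes
near $0$ and equals $1$ on $[\frac12,1]$. For $j=1,2$ set
$Y:=\zeta\pa_jU\in\mathcal V$ and $P:=\pa_jU\otimes D\zeta$. Testing the
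equation with $\pa_j(\zeta Y)$ and integrating by parts in $x_j$, we get
\[
\int_S\C_h(DY-P):(DY+P)=-\int_S\zeta\,(\pa_j\C_h)DU:(DY+P)\,.
\]
By coercivity, $\|\zeta D\pa_jU\|_{L^2(S)}\le C(1+\|\rho\zeta DU\|_{L^2(S)})$.
Next, $|\sym(\eta\otimes\eta')|^2\ge\frac12|\eta|^2|\eta'|^2$ for all
$\eta,\eta'\in\R^3$. So the matrix multiplying $\pa_s^2U$ in the system
$\Div(\C_hDU)=0$ is uniformly positive definite, and
$|\pa_s^2U|\le C(|D_xDU|+\rho|DU|)$. Therefore
\[
\|\zeta D^2U\|_{L^2(S)}\le C\bigl(1+\|\rho\zeta DU\|_{L^2(S)}\bigr)
\le\tfrac12\|\zeta D^2U\|_{L^2(S)}+C\,,
\]
where the last inequality follows from \eqref{mult} on each slice
$Q\times\{s\}$. This proves \eqref{UH2}.

The trace operator from $H^1(S')$ to the face $s=1$ is bounded into $L^4(Q)$
and compact into $L^2(Q)$. Since $W_h=\frac1{2h}\C_hDU_h:DU_h$ at $s=1$,
assertions (i) and (ii) follow from \eqref{UH2} and Step~1.

\smallskip\noindent{\bf Step 3.} Extend $U=U_h$ by
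$U(x,1+s):=3U(x,1-s)-2U(x,1-2s)$ for $0<s<\frac14$. The extension is $H^2$
across $s=1$ and satisfies the same periodicity condition. Hence
$e:=\frac12\C_hDU:DU$ has $\pa_se\in L^1(Q\times(\frac12,\frac54))$, and
$U\circ\Phi_h^{-1}$ is admissible for $h+\sigma\vphi$ when $|\sigma|$ is small.
It follows that
\[
\cE(h+\sigma\vphi)-\cE(h)\le\int_Q\int_1^{1+\sigma\vphi/h}e\,dsdx
\le\sigma\int_Qe(x,1)\frac\vphi h\,dx
+C|\sigma|\int_Q\int_{|s-1|\le C|\sigma|}|\pa_se|\,dsdx\,.
\]
As $e(\cdot,1)=hW_h$, this is (iii).
\end{proof}

\subsection{Interpolation results}

\begin{lemma}
Let $0<\delta\le1$, $0\le\gamma<\alpha$, and $\rho\in L^p(Q)$. For periodic $f$
in the spaces indicated by the right-hand sides,
\begin{align}
\|\rho f\|_2&\le\|\rho\|_p\bigl(\delta\|Df\|_2+C_\delta\|f\|_2\bigr)\,,
\label{mult}\\
\|f\|_{C^{1,\gamma}}&\le C\bigl(\delta^{\alpha-\gamma}\|f\|_{W^{2,p}}
+\delta^{-3-\gamma}\|f\|_{H^{-1}}\bigr)\,,\label{moll}\\
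\|f\|_\infty&\le C\|f\|_{H^2}^{\frac{2(p-1)}{3p-2}}\|f\|_{p'}^{\frac p{3p-2}}\,.
\label{GN}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{mult} follows from H\"older's inequality and the compact
embedding $H^1_\#\subset L^{2p/(p-2)}(Q)$. For \eqref{moll}, let $f_\delta$ be
the mollification of $f$ at scale $\delta$. Then
$\|f-f_\delta\|_{C^{1,\gamma}}\le C\delta^{\alpha-\gamma}\|f\|_{C^{1,\alpha}}$.
The $m$-th derivatives of the kernel have $H^1$ norm at most $C\delta^{-m-2}$,
so $\|f_\delta\|_{C^{1,\gamma}}\le C\delta^{-3-\gamma}\|f\|_{H^{-1}}$. Finally,
\eqref{GN} is the Gagliardo--Nirenberg inequality \cite{Ni59} in two
dimensions.
\end{proof}

\end{document}
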